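# AN UNSTABLE DESCENT THEOREM IN TOPOLOGICAL K-THEORY

Claude

*Autonomous unpublished manuscript*

**1. Introduction.** For a real Banach algebra A, with or without unit, let $A^+$ be its unitization and $GL_n(A)$ the group of invertible matrices over $A^+$ congruent to 1 mod A. Conjugation on $A'=A\otimes_{\mathbf R}\mathbf C$ gives an action of $G=\mathbf Z/2$, hence a map to the homotopy fixed points

$$\sigma_n: GL_n(A)\longrightarrow GL_n(A')^{hG}=\mathrm{Map}^G(EG,GL_n(A')).$$

By Bott periodicity, Karoubi's descent theorem $\mathcal K(A)\simeq\mathcal K(A')^{hG}$ [1] amounts to saying that the corresponding map for $GL=\operatorname{colim}GL_n$ is an equivalence. (Throughout, "equivalence" means weak homotopy equivalence.) We show that for a large class of algebras the direct limit is unnecessary: descent holds mod 2 for every n, and integrally subject to a parity condition.

**2.** Two definitions are needed. For a Banach algebra I, let $Lg_k(I)$ be the space of left invertible columns in $(I^+)^k$ congruent mod I to the first basis vector. Call I *r-stable* ($r\le\infty$) if $Lg_k(I)$ and $Lg_k(I')$ are r-connected for all $k\ge2$.

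Call a real C\*-algebra B *tame* if one of the following holds:

(a) B' has stable rank one;

(b) B' is separable, has finite nuclear dimension d, and has no purely infinite simple subquotient.

In case (a) we put d = 1. Both conditions pass to quotients and hereditary subalgebras. Our main result is the following.¹

**3. THEOREM.** *Let $0\to I\to A\to B\to0$ be an extension of real Banach algebras, with I ∞-stable and B a tame C\*-algebra (either may be zero). Let $n\ge1$.*

(i) *The map $\sigma_n$ induces an equivalence on $\mathrm{Map}_*(RP^2,-)$, hence an isomorphism on all mod 2 homotopy groups.*

(ii) *If B has no quotient $M_k(\mathbf R)$ with nk even, then $\sigma_n$ is an equivalence.*

The map $\sigma_n$ is not an equivalence for any of the excluded algebras $M_k(\mathbf R)$ (§ 13). Without tameness even (i) fails (§ 14), so there is no such theorem for all Banach algebras.

---

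¹ The later forms of Karoubi's theorem known to me, such as the KK-theoretic version of Schick [2] and the nilpotence theory of Mathew, Naumann and Noel [3], are all stable statements. For matrix algebras, Theorem 3 combines the generalized Sullivan conjecture [4] with a theorem of Harris [5], and this case may be known to experts. The groups $GL_n$ and GL of complex C\*-algebras have been compared by Rieffel, Thomsen and Jiang [6], and recently, for simple pure algebras, in [7]. Proposition 11 belongs to that line of work, but it concerns real, non simple algebras and gives an explicit range.

---

**APPLICATIONS.**
The case B = 0 contains Karoubi's theorem. Let Λ be any unital real Banach algebra and I the algebra of infinite matrices over Λ with summable entries, so that $GL_1(I)\simeq GL(\Lambda)$ and $GL_1(I')\simeq GL(\Lambda')$. A compact family in $Lg_k(I)$ can be pushed into some $Lg_k(M_s(\Lambda))$. Add gradually to its second coordinate the matrix shifting the first s basis vectors onto the next s. The original entries can then be deformed linearly to those of the base point, and finally the shift to 0. The same applies to I', so I is ∞-stable.

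Radical algebras are also ∞-stable, their $Lg_k$ being affine spaces. Thus the theorem covers all finite dimensional algebras.

With I = 0 it covers real forms of AF algebras, of finite von Neumann algebras, and of separable algebras of finite decomposition rank. For example, let X be a finite dimensional compact metric space with involution. Then $\sigma_n$ is an equivalence for all odd n if A is the algebra defining KR(X), and for all n if $A=C(X,\mathbf H)$.

Finally, one gets an unstable form of the passage from complex to real used by Baum and Karoubi [8]. Let $A_1\to A_2$ be a homomorphism of algebras as in (ii). If $GL_n(A_1')\to GL_n(A_2')$ is an equivalence, so is $GL_n(A_1)\to GL_n(A_2)$.

**4. A tower of approximations.** The proof treats small representations by the Sullivan conjecture and large ones by Karoubi's method. To join the two, we need a form of descent which passes to extensions.

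As in [1], $\mathbf R^{p,0}$, $D^{p,0}$ and $S^{p,0}$ denote $\mathbf R^p$, its ball and its sphere with the involution $x\mapsto -x$. We write A(X) for the algebra of equivariant maps $X\to A'$ vanishing at infinity. Fix n, fix $K=S^0$ or $RP^2$, and put

$$\Gamma(A)=\mathrm{Map}_*(K,GL_n(A))=GL_n(A_K),$$

where $A_K$ is the algebra of based maps $K\to A$. For a closed ideal J of A and $p\ge1$, put

$$\Gamma_p(A,J)=\Gamma\big(A+J(S^{p,0})\big),\qquad \Gamma_p(A)=\Gamma_p(A,A).$$

These groups contain Γ(A) as the constant functions on the sphere. They form a tower under restriction, and $\Gamma(A')^{hG}$ is the limit of the tower of fibrations $\Gamma_p(A)$.

Say that (A, J) *satisfies* $\mathcal D(j;q,p)$ if every map $(D^j,\partial D^j)\to(\Gamma_q(A,J),\Gamma(A))$, once restricted to $\Gamma_p(A,J)$, is homotopic as a map of pairs to a map into Γ(A). The homotopy may then be taken stationary on $\partial D^j$. Say that (A, J) *descends* if for all $j\ge0$ and p this holds for some $q\ge p$.

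**5. LEMMA.** 1) *If (A, A) descends, then $\Gamma(A)\to\Gamma(A')^{hG}$ is an equivalence.*

2) *Let $J_1\subset J$. If $(A/J_1,J/J_1)$ satisfies $\mathcal D(j;q',q)$ and $(A,J_1)$ satisfies $\mathcal D(j;q,p)$, then (A, J) satisfies $\mathcal D(j;q',p)$.*

*Proof.* 1) The conditions for j and j + 1 make $\pi_j\Gamma(A)\to\{\pi_j\Gamma_p(A)\}_p$ a pro-isomorphism. Apply the Milnor exact sequence.

2) The map $\Gamma_q(A,J)\to\Gamma_q(A/J_1,J/J_1)$ comes from a surjection of Banach algebras, so it is a Serre fibration. The inverse image of $\Gamma(A/J_1)$ is $\Gamma_q(A,J_1)$. Lift the first homotopy relative to $\partial D^j$, then apply the second hypothesis. ∎

**6. PROPOSITION.** *Let M be $M_k(\mathbf R)$, $M_k(\mathbf C)$ or $M_k(\mathbf H)$. If $K=S^0$ and $M=M_k(\mathbf R)$, assume nk odd. Then (M, M) descends.*

*Proof.* Put $Y=\Gamma(M')$. We first show that $Y^G\to Y^{hG}$ is an equivalence. For $M_k(\mathbf C)$, the space Y is a product of two factors exchanged by G, and this is clear ([1], § 4). Otherwise $GL_n(M')$ retracts equivariantly onto some U(N), with fixed group O(N) or Sp(N/2).

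Write $\hat X$ for the Bousfield–Kan 2-completion. The generalized Sullivan conjecture, proved in [4], states that $\widehat{X^G}\to\hat X^{hG}$ is an equivalence for every finite G-complex X. Completing a compact Lie group tensors its positive degree homotopy groups with $\mathbf Z_2$, and so does not change $\mathrm{Map}_*(RP^2,-)$. This settles the case $K=RP^2$.

Let $K=S^0$. Since $U(1)^{hG}\simeq\{\pm1\}$, we may treat the fibers $\det^{-1}(\pm1)$ separately. In the real case they are G-homeomorphic. In the quaternionic case $\det^{-1}(-1)$ has no fixed point, hence no homotopy fixed point by [4]. We are left with X = SU(N) and $L=X^G$, which is SO(N) with N odd, or Sp(N/2). Harris's theorem [5] gives

$$\pi_*(L)[\tfrac12]\cong\pi_*(X)[\tfrac12]^G.\tag{1}$$

Here is the argument. The ring $H^*(X;\mathbf Z[\frac12])$ is exterior on primitive classes $x_{2i-1}$, $2\le i\le N$, on which G acts by $(-1)^i$. The ring $H^*(L;\mathbf Z[\frac12])$ is exterior on the restrictions of those with i even. So $L[\frac12]$ maps by a homology equivalence of simply connected spaces to the telescope of $g\mapsto g\bar g$ on $X[\frac12]$. The homotopy of this telescope is the right side of (1).

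Let F(X) be the homotopy fiber of $X\to\hat X$, and define F(L) likewise. Their homotopy groups are uniquely 2-divisible, F(L) is connected and F(X) is simply connected. By (1) and the five lemma,

$$\pi_*F(L)\cong(\pi_*F(X))^G=\pi_*(F(X)^{hG}).$$

Thus $L\to X^{hG}$ is an equivalence on fibers over the connected space $\hat L\simeq\hat X^{hG}$, hence an equivalence.

We now pass to the tower $Y_p=\Gamma_p(M)=\mathrm{Map}^G(S^{p,0},Y)$. The groups $\pi_iY$ are finitely generated and $\pi_0Y$ is finite. By obstruction theory, for $s\ge1$, the elements of $\pi_iY_{s+1}$ which die in $\pi_iY_s$ and lift to $\pi_iY_{s+2}$ form a quotient of the finite group $H^s(G;\pi_{i+s}Y)$. Therefore

$$\mathrm{Im}(\pi_iY_{p+1}\to\pi_iY_p)\longrightarrow\pi_iY_1=\pi_iY\quad\text{has finite kernel.}\tag{2}$$

In particular the tower $\pi_0Y_p$ is Mittag-Leffler. For $i\ge1$, the group $\lim^1\pi_iY_p$ embeds in the countable group $\pi_{i-1}(Y^G)$. A tower of countable abelian groups with countable $\lim^1$ is Mittag-Leffler [9].

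So for each i the stable images form a tower of surjections with limit $\pi_i(Y^G)$. This limit is countable, so almost all of the surjections are bijective. Hence $\pi_i(Y^G)\to\{\pi_iY_p\}$ is a pro-isomorphism for all $i\ge0$. The exact sequences of the pairs $(Y_p,Y^G)$ finish the proof. ∎

**7. PROPOSITION.** *Let M be as in § 6. Let J be an ideal in a real C\*-algebra A, isomorphic to the algebra of sections vanishing at infinity of a locally trivial bundle with fiber M over a locally compact Hausdorff space V. If all compact subsets of V have dimension at most d, then (A, J) descends.*

*Proof.* We begin with a remark. Given e and p, there is a q with the following property: if (T, Z) is a compact pair of dimension at most e, any map $u:(T,Z)\to(\Gamma_q(M),\Gamma(M))$ can be deformed in $\Gamma_p(M)$, as a map of pairs, into Γ(M).

Indeed, $\Gamma_q(M)$ is open in an affine space, and Γ(M) is its intersection with an affine subspace. Take a fine finite open cover $(U_i)$ of order at most e + 1 and a partition of unity $(\varphi_i)$. Choose $t_i\in U_i$, lying in Z whenever $U_i$ meets Z. Then u is linearly homotopic to $\sum\varphi_iu(t_i)$, which factors through a polyhedral pair of dimension at most e. Compress this pair one skeleton at a time by § 6, moving down the tower at each step.

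Now let $u:(D^j,\partial D^j)\to(\Gamma_q(A,J),\Gamma(A))$. Write $u=u_0+y$, where $u_0$ is the real part of the value of u at one point of the sphere. Then y has entries in $J_K(S^{q,0})$ and vanishes on $\partial D^j$. After a linear homotopy, we may suppose that y has compact support in V.

Suppose first that the bundle is trivial. Choose $\varphi:V\to[0,1]$ with compact support W, equal to 1 near the support of y. Let $W_0$ be the closure of $W\cap\{\varphi<1\}$, and put

$$T=D^j\times W,\qquad Z=(\partial D^j\times W)\cup(D^j\times W_0).$$

The evaluations $J\to M$ extend to A, so u defines a map $(T,Z)\to(\Gamma_q(M),\Gamma(M))$. For q depending only on j, d, p, M, n and K, the remark provides a deformation $h_t$ of this map. Add to u the compactly supported function

$$(\zeta,x)\longmapsto h_{t\varphi(x)}(\zeta,x)-h_0(\zeta,x).$$

The sum is invertible mod J and at each point of V, hence invertible. It defines a homotopy of pairs. At t = 1 it lies in Γ(A), because $h_t(Z)\subset\Gamma(M)$.

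In general, the support of y is covered by d + 1 open sets over each of which the bundle is trivial: refine a trivializing cover of a compact neighborhood into d + 1 disjoint families. Their union U defines an ideal $J_U$, and u takes values in $\Gamma_q(A,J_U)$. This ideal has a filtration of length d + 1 whose subquotients are of the type just treated. Lemma 5 then gives a q independent of u. ∎

**8. PROPOSITION.** *If J is a (p + j + 2)-stable closed ideal in a real Banach algebra A, then (A, J) satisfies $\mathcal D(j;p+3,p)$.*

*Proof.* A continuous family of left invertible columns has a continuous left inverse. So $Lg_k$ of an algebra of functions is the corresponding space of maps into $Lg_k$. Replace A by $C(D^j,A_K)$, and J by the ideal of maps into $J_K$ vanishing on $\partial D^j$. We are reduced to j = 0, $K=S^0$ and J p-stable. For $k\ge2$, the space $Lg_k(J)$ is then connected, and $Lg_k(J(S^{p,0}))=\mathrm{Map}^G(S^{p,0},Lg_k(J'))$ is simply connected.

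Put $A_p=A+J(S^{p,0})$. This is the quotient by $J(\mathbf R^{p,0})$ of the algebra $A+J(D^{p,0})$, which is homotopy equivalent to A. We obtain exact sequences of topological K-groups, compatible with restriction in p:

$$K_1(A)\to K_1(A_p)\to K_0(J(\mathbf R^{p,0})).$$

We now use the key fact of [1], § 7, which goes back to Atiyah. For every Λ, the evaluation $K_0(\Lambda(\mathbf R^{3,0}))\to K_0(\Lambda)$ is multiplication by $\eta^3=0$. Take $\Lambda=J(\mathbf R^{p,0})$. It follows that if $u\in GL_n(A_p)$ comes from $GL_n(A_{p+3})$, then some $GL_N(A_p)$ contains a path γ from diag(1, u) to a point of $GL_N(A)$. After multiplying by a path in $GL_N(A)$ starting at 1, we may assume that γ is constant mod $J(S^{p,0})$.

Suppose N > n, and observe:

(∗) if $\ell v_0=1$ and v is near $v_0$, then $1+(v-v_0)\ell$ is invertible and carries $v_0$ to v.

By (∗), the first column defines fibrations

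$$\gamma(0)\,GL_N(J(S^{p,0}))\to Lg_N(J(S^{p,0})),\qquad \gamma(1)\,GL_N(J)\to Lg_N(J).$$

Using the second, prolong γ inside $GL_N(A)$ so that its first column becomes a loop. Using the first, lift a contraction of this loop, keeping the ends of γ fixed. Now γ is block triangular, and its lower right block is a path of the same kind in $GL_{N-1}(A_p)$. Repeat until N = n. ∎

It remains to find r-stable ideals in a tame algebra. This is where Cuntz comparison enters, and we need it only over the complex numbers. We write [e] for the Cuntz class of a positive element e.

**9. LEMMA.** *Let Λ be a complex C\*-algebra satisfying (a) or (b), let $l=4(d+1)$, and let $T:\Lambda^l\to\Lambda^2$ be a bounded map of right modules. For every positive contraction $e\in\Lambda$ and every δ > 0, there is a column $z\in\Lambda^l$ with $\|z^*z-e\|<\delta$ and $\|eT(z)\|<\delta$.*

*Proof.* It suffices to obtain these estimates with $f=(e-\varepsilon)_+$ in place of e, for all ε, δ > 0. Let $T_0,\dots,T_d$ be the restrictions of T to the d + 1 blocks $\Lambda^4$. Let $t_i$ be the 2 × 4 matrix over Λ representing $z\mapsto fT_i(ez)$. For a small θ > 0 put

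$$y_i=(\theta^2e^2\,1_4-t_i^*t_i)_+ .$$

Since $\theta^2e^2\,1_4\le y_i+t_i^*t_i$ and $[t_i^*t_i]=[t_it_i^*]\le2[f]$, we have

$$4[e]\le[y_i]+2[f].\tag{3}$$

We claim that $[f]\le\sum[y_i]$. In case (a) this follows from the cancellation theorem of Rørdam and Winter ([10], Theorem 4.3): in stable rank one, $x+[c]\le y+[(c-\varepsilon)_+]$ implies $x\le y$.

In case (b), we first show that e lies in the closed ideal generated by the entries of $y_i$. If not, pass to the quotient by that ideal. There e and f generate the same nonzero ideal, by (3). In each of its nonzero quotients e has norm at least ε, so by Zorn's lemma it has a simple quotient. This quotient is not purely infinite, so it carries a nontrivial lower semicontinuous trace τ, by the dichotomy theorem of [11], § 5. Its dimension function satisfies $0<d_\tau(f)<\infty$, which contradicts $4[f]\le2[f]$.

Consequently $[f]\le N[y_i]$ for some N. Iterating (3) gives $(2s+2)[f]\le s[y_i]+2[f]$, and s = 2N yields $(4N+2)[f]\le4N[y_i]$. Robert [12] proved that in nuclear dimension at most d, inequalities $(k_i+1)x\le k_iy_i$ for $0\le i\le d$ imply $x\le\sum y_i$. The claim follows.

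The identity $y_i(\theta^2e^2-t_i^*t_i)y_i=y_i^3$ shows that

$$[y_i]\le[y_ie^2y_i]\qquad\text{and}\qquad y_it_i^*t_iy_i\le\theta^2y_ie^2y_i.$$

By the first inequality and the claim, there are columns $z_i=ey_ix_i$ with $\sum z_i^*z_i$ as close to f as we wish. By the second, $\|fT_i(z_i)\|\le\theta\|z_i\|$. Take $z=(z_0,\dots,z_d)$. ∎

**10. LEMMA.** *Call a positive element c of a real C\*-algebra J m-small if there are $x_1,\dots,x_m\in J$ with $x_i^*x_j=\delta_{ij}c$. If J' has no irreducible representation of dimension less than 20m, the m-small elements generate J as a closed ideal.*

*Proof.* Given an irreducible representation π of J', we must find an m-small c with $\pi(c)\ne0$.

Suppose that all skew-adjoint elements of J have rank less than 2m under π. Elements of their complex span then have rank less than 4m. Write $a,a'\in J'$ as $h+k$ and $h'+k'$, with k, k' in this span and h, h' in the complex span of the self-adjoint elements of J. Then $[h,h']$ lies in the first span, so

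$$[a,a']=[h,h']+[k,a']+[h,k']$$

has rank less than 4m + 8m + 8m. But Kadison's transitivity theorem provides a commutator of rank at least 20m.

So some skew-adjoint $k\in J$ has rank at least 2m. Changing its sign if necessary, $g=(ik)_+$ has rank at least m. Note that $\bar g=(-ik)_+$ is orthogonal to g. Glimm's lemma (transitivity together with the projectivity of the cone over $M_m(\mathbf C)$ [13]) gives $y_1,\dots,y_m\in\overline{gJ'g}$ with $y_i^*y_j=\delta_{ij}c_0$ and $\pi(c_0)\neq0$. Take $x_i=y_i+\bar y_i$ and $c=c_0+\bar c_0$. ∎

**11. PROPOSITION.** *Let J be tame, $r\ge0$ and $m=8(d+1)(r+2)$. If J' has no irreducible representation of dimension less than 20m, then J is r-stable.*

*Proof.* The real algebra underlying J' satisfies the same hypotheses, so it is enough to treat $Lg_k(J)$. For Hilbert J-modules E and P, write $\mathbb K$ for the compact operators and put

$$St(E,P)=\{(a,b)\in\mathbb K(E)\times\mathbb K(E,P)\ :\ (1+a)^*(1+a)+b^*b\text{ is invertible}\}.$$

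This is the space of left invertible compact perturbations of the inclusion $E\to E\oplus P$, and $Lg_k(J)=St(J,J^{k-1})$. By (∗), restriction to $E_2$ is a locally trivial map $St(E_1\oplus E_2,P)\to St(E_2,E_1\oplus P)$. Its fiber over the inclusion is $St(E_1,P)\times\mathbb K(E_1,E_2)$. So there is a homotopy fibration

$$St(E_1,P)\to St(E_1\oplus E_2,P)\to St(E_2,E_1\oplus P).\tag{4}$$

Below, P is any module having J as a direct summand.

*Step 1. If c is m-small and $Q=\overline{cJ}$, then St(Q, P) is (r + 1)-connected.*

Put $R=\mathbb K(Q)=\overline{cJc}$. The elements $x_i$ embed $Q^m$ in P, so the Hilbert R-module $\mathbb K(Q,P)$ contains $R^m$. Divide $R^m$ into r + 2 pairs of blocks $R^l$, with l = 4(d + 1).

Let $(a,b):S^j\to St(Q,P)$, with $j\le r+1$. Choose κ > 0 and β ≥ 1 such that $|1+a|^2+|b|^2\ge\kappa$ and $\|a\|\le\beta$ everywhere. Choose δ > 0 with

$$13(r+2)\delta<\min(\kappa,\,1/(8\beta^2)).$$

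Then choose a positive contraction $e\in R$ with $\|a(1-e)\|\le\frac12$ and $\|b(1-e)\|\le\delta$ everywhere. For $0\le t\le1$ and a unit vector ξ in any representation, we have $\frac12\le\|(1+ta)\xi\|+\beta\|e\xi\|$. Hence

$$|1+ta|^2+e\ge1/(8\beta^2).\tag{5}$$

Cover $S^j$ by finitely many open sets U on which b varies by less than δ, arranged in r + 2 disjoint families. Choose points $x_U\in U$ and a partition of unity $(\varphi_U)$. Assign to each family its own pair of blocks.

Let $\iota_1,\iota_2:R^l\to\mathbb K(Q,P)$ be the blocks assigned to U. Apply Lemma 9 to R' and to the complexification of

$$z\longmapsto\big(b(x_U)^*\iota_1(z),\ b(x_U)^*\iota_2(z)\big).$$

Write the resulting column as $z=z_1+iz_2$ with $z_1,z_2$ real, and put $w_U=\iota_1(z_1)+\iota_2(z_2)$. Then $w_U^*w_U=\mathrm{Re}(z^*z)$ is within δ of e, and $\|e\,b(x_U)^*w_U\|\le2\delta$. Since $\|w_U\|\le2$, we get $\|b(x)^*w_U\|\le6\delta$ for $x\in U$.

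The function $w=\sum\varphi_U^{1/2}w_U$ therefore satisfies $\|w^*w-e\|\le\delta$ and $\|b^*w\|\le6(r+2)\delta$. It follows that

$$|b+tw|^2\ge|b|^2+t^2e-13(r+2)\delta\qquad(0\le t\le1).$$

Together with (5), this shows that the three linear homotopies

$$(a,b)\ \leadsto\ (a,b+w)\ \leadsto\ (0,b+w)\ \leadsto\ (0,0)$$

stay in St(Q, P).

*Step 2. If H is a countable orthogonal sum of such modules Q, then St(H, P) is (r + 1)-connected.*

For finite sums this follows from (4) by induction. In general, a compact family is uniformly close, hence linearly homotopic, to its compression to a finite partial sum.

*Step 3.* A compact subset of $Lg_k(J)$ lies in St(E, P), where $P=J^{k-1}$ and $E=\overline{hJ}$ for some positive $h\in J$. It suffices to show that this space is r-connected.

By Lemma 10, h belongs to the closed ideal generated by a sequence of m-small elements $c_i$. Let H be the sum of the modules $\overline{c_iJ}$, each repeated infinitely often. Then $\mathbb K(E,H)$ is a full Hilbert module over the σ-unital algebra $\mathbb K(E)$. It therefore contains a sequence with $\sum T_i^*T_i=1$ strictly (apply [14], Lemma 7.3, to the complexification and take real and imaginary parts).

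Thus E is a direct summand of $H^\infty\cong H$, and the Eilenberg swindle gives $E\oplus H\cong H$. In (4) take $E_1=E$ and $E_2=H$. The total space and the base are (r + 1)-connected by Step 2, so St(E, P) is r-connected. ∎

In particular, a tame algebra J without finite dimensional irreducible representations is ∞-stable, so that $GL_1(J)\simeq GL(J)$.

**12. Proof of the descent theorem.** Take $K=RP^2$ for (i) and $K=S^0$ for (ii). The pair (A, I) descends by § 8. By Lemma 5, it remains to show that (B, B) descends.

Fix j and p, and put r = p + j + 2 and m = 8(d + 1)(r + 2). The common kernel of the irreducible representations of B' of dimension less than 20m is invariant under conjugation. It is therefore the complexification of an ideal J of B. This ideal is r-stable by § 11, so (B, J) satisfies $\mathcal D(j;p+3,p)$ by § 8.

Filtering by the dimension of representations gives a finite chain of conjugation invariant ideals in (B/J)' with homogeneous subquotients. Each subquotient is the algebra of sections vanishing at infinity of a locally trivial $M_k(\mathbf C)$-bundle over a locally compact Hausdorff space W [15]. Every point of W has a compact neighborhood $W_1$ such that $C(W_1,M_k(\mathbf C))$ is a subquotient of B'. This forces $\dim W_1\le d$, by [16] in case (a) and by [11], § 2, in case (b).

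Conjugation acts on W and on the bundle. The corresponding real algebra has an ideal given by an $M_k(\mathbf C)$-bundle over $(W-W^G)/G$. The quotient is given by a bundle of real forms of $M_k(\mathbf C)$ over $W^G$. This bundle is locally trivial, because the antilinear involutive \*-automorphisms of $M_k(\mathbf C)$ form one or two compact orbits under PU(k). Its fibers are $M_k(\mathbf R)$ and $M_{k/2}(\mathbf H)$, over complementary open subsets.

So B/J has a finite filtration by ideals with subquotients as in § 7. Each fiber is a quotient of B, so in case (ii) the parity condition of § 6 is met. By § 7 and Lemma 5, (B/J, B/J) satisfies $\mathcal D(j;q,p+3)$ for some q. By Lemma 5 again, (B, B) satisfies $\mathcal D(j;q,p)$. ∎

**13.** *Example.* Let $A=M_k(\mathbf R)$ with N = nk even, and suppose that $\sigma_n$ is an equivalence. The last part of § 6 then applies, and $\pi_{N-1}O(N)$ injects into $\pi_{N-1}Y_p$ for large p. By (2), the map $\pi_{N-1}O(N)\to\pi_{N-1}U(N)$ has finite kernel. But this kernel contains the class of the tangent bundle of $S^N$, which has Euler number 2 and so has infinite order. This is a contradiction.

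Thus, for tame B, the condition in (ii) is *necessary and sufficient* for $\sigma_n$ to be an equivalence on every quotient of B.

**14.** *Example.* We use a compactum of the kind introduced by D. S. Kahn and J. L. Taylor in shape theory. Let P be a mod 2 Moore space of large dimension and $v:\Sigma^8P\to P$ an Adams map. Put

$$X=\lim\,(P\leftarrow\Sigma^8P\leftarrow\Sigma^{16}P\leftarrow\cdots),\qquad A=C_0(X-\{*\},\mathbf H).$$

Then A is separable and nuclear, and has no quotient $M_k(\mathbf R)$. We claim that (i) fails for n = 1.

We have $GL_1(A)\simeq Y=\mathrm{Map}_*(X,S^3)$, and $Y\cong\Omega^8Y$. The groups $\pi_jY=\operatorname{colim}_i[\Sigma^{j+8i}P,S^3]$ are the $v_1$-periodic mod 2 homotopy groups of $S^3$. They are killed by 4, and they are not all zero [17]. Since $\mathrm{Map}_*(X,U(1))$ is weakly contractible, the inclusion

$$GL_1(A)\to GL_1(A')\simeq\mathrm{Map}_*(X,U(2))$$

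is an equivalence. So $\sigma_1$ is identified with the inclusion of constants $Y\to\mathrm{Map}(BG,Y)$.

Let Z be the identity component of $\mathrm{Map}_*(RP^2,Y)$. It is an infinite loop space whose homotopy groups are killed by 4, so it is 2-complete. If (i) held, $\mathrm{Map}_*(BG,Z)$ would be weakly contractible, so Z would be its own BG-nullification. McGibbon [18] proved that the 2-completed BG-nullification of a connected infinite loop space with torsion fundamental group is contractible. Hence Z would be weakly contractible. Multiplication by 2 would then be bijective on $\pi_*Y$, which is absurd.

**15. Generalization.** Tameness was used only through two of its consequences. Theorem 3 therefore remains true for any real C\*-algebra B satisfying the following conditions:

1. For each homogeneous subquotient of B', the compact subsets of its spectrum have bounded dimension.

2. There is a single integer l for which the conclusion of Lemma 9 holds in all hereditary subalgebras of B'.

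I do not know whether the restriction on purely infinite subquotients can be removed from (b).
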